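\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\m}{\mathbf m}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rVol}{\operatorname{rVol}}

\begin{document}

\title[The $\beta$-density function by averaging]
{The $\beta$-density function of a projective toric variety, by averaging over a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondal and Trivedi showed that the second coefficient of the Hilbert-Kunz
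function of a toric pair $(X,D)$ is the integral of a density function, which
is a limit of normalized graded lengths. We give a short proof of their theorem
which uses no Ehrhart theory. It consists of translating the lattice and
averaging over a centrally symmetric cube.

The proof applies to every very ample $D$, projectively normal or not. It also
gives an explicit finite set outside which the density function is continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local or standard graded Noetherian ring of characteristic $p>0$
and dimension $d$, and let $I$ be an ideal of finite colength. For $q=p^n$, the
$q$-th powers of the elements of $I$ generate an ideal $I^{[q]}$, and
$HK(R,I)(q)=\ell(R/I^{[q]})$ is the Hilbert-Kunz function. By a theorem of
Monsky \cite{Mo} it has the form $e_{HK}(R,I)q^d+O(q^{d-1})$. Huneke, McDermott
and Monsky found the next term.

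\begin{thm}[Theorem 1 of \cite{HMM}]
If $R$ is an excellent normal local domain with perfect residue field, then, for
some $\beta(R,I)\in\R$,
$$HK(R,I)(q)=e_{HK}(R,I)q^d+\beta(R,I)q^{d-1}+O(q^{d-2}).$$
\end{thm}

Chan and Kurano \cite{CK} weakened normality to regularity in codimension one.
For normal affine monoid rings, Bruns \cite{B} obtained the second coefficient
by counting lattice points.

In the graded case one can study the length one degree at a time. Trivedi
\cite{T} proved that, for $d\geq2$ and homogeneous $I$, the functions
$q^{1-d}\ell(R/I^{[q]})_{\lfloor\lambda q\rfloor}$ of $\lambda\geq0$ have a
continuous uniform limit $f_{R,I}$, the \emph{HK density function}, whose
integral is $e_{HK}(R,I)$.

Now let $(R,\m)$ be the homogeneous coordinate ring of a toric pair $(X,D)$. The
pair determines a lattice polytope $P_D$, a cone $C_D\subset\R^d$ and a bounded
set $\sP_D\subset C_D$ (see Notations~\ref{n1}). Eto \cite{Et} identified
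$e_{HK}(R,\m)$ with the volume of $\sP_D$, and Mondal and Trivedi \cite{MT1}
identified $f_{R,\m}(\lambda)$ with the volume of its slice at height
$z=\lambda$. In \cite{MT2} they went on to consider
$$\tilde f_n(\lambda)=f_{R,\m}\Big(\frac{\lfloor\lambda q\rfloor}{q}\Big),
\qquad
g_n(\lambda)=\frac{\ell(R/\m^{[q]})_{\lfloor\lambda q\rfloor}
-\tilde f_n(\lambda)q^{d-1}}{q^{d-2}},$$
and obtained the following theorem and corollary, which we prove again here. The
symbol $\rVol$ stands for relative volume (Definition~\ref{rv}).

\begin{main}
Suppose that the ring $(R,\m)$ of the toric pair $(X,D)$ has dimension
$d\geq3$. Then, for a suitable finite set $v(\sP_D)\subset\R_{\geq0}$, the
following hold.
\begin{enumerate}
\item The function
$$g_{R,\m}(\lambda)=\rVol_{d-2}\big(\partial\sP_D\cap\partial C_D\cap\{z=\lambda\}\big)
-\tfrac12\rVol_{d-2}\big(\partial\sP_D\cap\{z=\lambda\}\big)$$
is continuous on $\R_{\geq0}\setminus v(\sP_D)$, and $g_n\to g_{R,\m}$ uniformly
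on each compact subset of $\R_{\geq0}\setminus v(\sP_D)$.
\item $\int_0^\infty g_n\,d\lambda=\int_0^\infty g_{R,\m}\,d\lambda+O(1/q)$.
\item $\int_0^\infty\tilde f_n\,d\lambda=\int_0^\infty f_{R,\m}\,d\lambda+O(1/q^2)$.
\end{enumerate}
\end{main}

\begin{cor}\label{beta}
We have $HK(R,\m)(q)=e_{HK}(R,\m)q^d+\beta(R,\m)q^{d-1}+O(q^{d-2})$ with
$$\beta(R,\m)=\int_0^\infty g_{R,\m}\,d\lambda
=\rVol_{d-1}(\partial\sP_D\cap\partial C_D)-\tfrac12\rVol_{d-1}(\partial\sP_D).$$
\end{cor}

The difficulty is to count the lattice points in the slices of $q\sP_D$ with an
error which is uniform in the height. In \cite{MT2}, the set $\sP_D$ is cut into
convex pieces, and Ehrhart's theorem, reciprocity and inclusion-exclusion are
applied to their slices. The lower Ehrhart coefficients are then bounded by
refining a theorem of Henk and Linke \cite{HL} on rational Minkowski sums.
Mondal's extension to monomial primes of height one \cite{Mon} relies on the
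same results.

We replace all of this by one computation (Theorem~\ref{count}). Translate the
lattice by a vector $t$ in the unit cube centred at the origin. Across a piece
of the boundary with primitive normal form $\sigma$, a signed number
$\lfloor\sigma(t)\rfloor$ of lattice layers enters or leaves the slice. Now
average over $t$. The number of lattice points averages to the volume, while
$\lfloor\sigma(t)\rfloor$ averages to $-1/2$ by symmetry. The error comes only
from points close to two boundary hyperplanes, and these are easy to count.

Apart from basic facts on toric varieties, the only result we quote in the proof
is Minkowski's theorem that the volume of $sA+s'A'$ is a polynomial in
$s,s'\geq0$. We follow the preprint version of \cite{MT2} in assuming only that
$D$ is very ample. The journal version, as recalled in \cite{Mon}, also assumes
that $R$ is normal; Lemma~\ref{length} makes this unnecessary.

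The ideas behind the computation are classical. Comparing lattice points with
unit cubes goes back to Gauss, and averaging over translates to Blichfeldt. For
dilates of one lattice polytope, the term ``half the boundary'' is due to Pick,
Ehrhart and Macdonald (see \cite{BR}). The closest argument we know is in the
work of Ring and Sch\"urmann \cite{RS}, \cite{Ri} on local formulas for Ehrhart
coefficients, where a centrally symmetric fundamental domain gives each facet
the weight $1/2$. Lattice point counts as functions of a translation are studied
in \cite{HMY} and \cite{FH}. Our contribution is to apply these ideas directly
to the nonconvex, varying slices of $\sP_D$, where they give the required
uniformity at once.

Section~2 fixes the notation and turns lengths into lattice point counts.
Section~3 describes the boundary of $\sP_D$, and Section~4 contains the averaging
argument. The Main Theorem is deduced in Section~5 and illustrated in Section~6.
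Two standard facts on volumes are proved in the Appendix.

\section{The Hilbert-Kunz function of a toric pair}

The base field $K$ is algebraically closed of characteristic $p>0$. Our
reference for toric varieties is \cite{F}.

\begin{notations}\label{n1}
\begin{enumerate}
\item A \emph{toric pair} $(X,D)$ consists of a projective toric variety $X$, here
of dimension $d-1\geq2$, and a very ample torus-invariant Cartier divisor
$D=\sum a_iD_i$. Its lattice polytope is
$$P_D=\{u\in\R^{d-1}\mid\langle u,v_i\rangle\geq-a_i\text{ for all }i\}.$$
Here the $v_i$ are the distinct primitive generators of the rays of the fan, and
each inequality defines a facet. Put $L=P_D\cap\Z^{d-1}$ and $r=\#L$.
\item The last coordinate $z$ on $\R^d$ is called the \emph{height}. The cone over
$P_D\times\{1\}$ is
$$C_D=\{\sigma_i\geq0\text{ for all }i\},\quad\text{where}\quad
\sigma_i(y,z)=\langle y,v_i\rangle+a_iz.$$
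\item For $u\in L$ put $C_u=(u,1)+C_D$, and let
$\sP_D=C_D\setminus\bigcup_{u\in L}C_u$.
\item $R=K[S]$, where $S\subset\Z^d$ is the monoid generated by $L\times\{1\}$. It
is graded by height, and $\m$ is its graded maximal ideal.
\item For $A\subset\R^d$ and integers $q\geq1$, $m\geq0$, put
$$A_\lambda=A\cap\{z=\lambda\},\qquad\Lambda_m=\Z^{d-1}\times\{m\},\qquad
i(A,q,m)=\#(qA\cap\Lambda_m).$$
\item $[E]$ is $1$ if the statement $E$ holds, and $0$ otherwise. All constants,
including those implied by $O(\cdot)$, depend only on $(X,D)$.
\end{enumerate}
\end{notations}

A point $\sum_{u\in L}c_u(u,1)$, with $c_u\geq0$, of height at least $r$ has
some $c_u\geq1$, and so lies in $C_u$. Thus $\sP_D$ is bounded and contained in
$\{z<r\}$. For the same reason $(R/\m^{[q]})_m=0$ for $m\geq rq$.

\begin{lemma}\label{length}
For all $q=p^n$ and $m\geq0$ we have $\ell(R/\m^{[q]})_m=i(\sP_D,q,m)+O(1)$.
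\end{lemma}

\begin{proof}
Let $\bar S=C_D\cap\Z^d$. Its points of height $m$ index a basis of
$H^0(X,\mathcal O(mD))$ \cite[\S3.4]{F}. Since $D$ is very ample, this space
equals $R_m$ for large $m$, by Serre vanishing for the ideal sheaf of $X$. Hence
$G=\bar S\setminus S$ is finite.

The set $S\setminus\bigcup_u(q(u,1)+S)$ indexes a monomial basis of
$R/\m^{[q]}$. Replacing $S$ by $\bar S$ in this expression gives
$q\sP_D\cap\Z^d$. The two sets agree outside $G\cup\bigcup_u(q(u,1)+G)$, which
has at most $(r+1)\#G$ elements.
\end{proof}

\section{The walls of $\sP_D$}

\begin{notations}\label{n2}
\begin{enumerate}
\item $\sH$ is the finite set of hyperplanes $\{\sigma_i=\sigma_i(u,1)\}$, for all
$i$ and all $u\in L$. It contains the hyperplanes $\{\sigma_i=0\}$, because every
facet of $P_D$ contains a point of $L$.
\item No two of the $\sigma_i$ are proportional. So each $H\in\sH$ is uniquely of
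the form $\{\sigma_H=b_H\}$, where $\sigma_H=\langle\,\cdot\,,v_H\rangle+a_Hz$ is
one of the $\sigma_i$ and $b_H\in\Z_{\geq0}$. As $v_H$ is primitive, we can fix
$e_H\in\Lambda_0$ with $\sigma_H(e_H)=1$.
\item The \emph{wall} in $H$ and its \emph{sign} are
$$W_H=(\partial\sP_D\cap H)\setminus\bigcup_{H'\in\sH,\ H'\neq H}H',\qquad
\epsilon_H=\begin{cases}1&\text{if }b_H=0,\\-1&\text{if }b_H>0.\end{cases}$$
\item If $v_{H'}=-v_H$, then $a_H+a_{H'}$ is the lattice width of $P_D$ with
respect to $v_H$, hence a positive integer. We set
$$v(\sP_D)=\Big\{\frac{b_H+b_{H'}}{a_H+a_{H'}}\ \Big|\ H,H'\in\sH,\
v_{H'}=-v_H\Big\}.$$
\end{enumerate}
\end{notations}

For distinct $H,H'\in\sH$ there are three possibilities.
\begin{itemize}
\item[(a)] $v_H$ and $v_{H'}$ are linearly independent. Then every slice
$(H\cap H')_\lambda$ has dimension $d-3$.
\item[(b)] $v_{H'}=v_H$. Then $\sigma_{H'}=\sigma_H$ and $b_{H'}\neq b_H$, so
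$H\cap H'$ is empty.
\item[(c)] $v_{H'}=-v_H$. Then $\sigma_H+\sigma_{H'}=(a_H+a_{H'})z$, so $H\cap H'$
lies at a single height, which belongs to $v(\sP_D)$.
\end{itemize}

\begin{lemma}\label{local}
Let $H\in\sH$, and let $U$ be an open ball which meets no other member of $\sH$.
\begin{enumerate}
\item If $U$ does not meet $W_H$, then $[y\in\sP_D]$ is constant for $y\in U$.
\item If $U$ meets $W_H$, then $U\cap H\subseteq W_H$, and
$[y\in\sP_D]-\epsilon_H[\sigma_H(y)\geq b_H]$ is constant for $y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cones $C_D$ and $C_u$ are defined by inequalities $\sigma_{H'}\geq b_{H'}$
with $H'\in\sH$, and only $\sigma_H\geq b_H$ can change its truth value on $U$.
So $[y\in\sP_D]$ is constant on $U^+=U\cap\{\sigma_H\geq b_H\}$ and on
$U^-=U\setminus U^+$. If it is constant on $U$, then $U$ misses $\partial\sP_D$.
If not, then $U\cap H$ is a nonempty subset of $\partial\sP_D$, hence of $W_H$.

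In the second case, consider the jump from $U^-$ to $U^+$. If $b_H=0$, then $U^-$
lies outside $C_D$, so the jump is $1$. If $b_H>0$, then membership in $C_D$ does
not change, and a cone $C_u$ can be entered but not left. So the jump is $-1$.
\end{proof}

We call a function \emph{piecewise polynomial} if it is polynomial on each
component of the complement of a finite set. For $\lambda\in\R$ define
\begin{equation}\label{fg}
f(\lambda)=\Vol_{d-1}\big((\sP_D)_\lambda\big),\qquad
g(\lambda)=\frac12\sum_{H\in\sH}\epsilon_H\rVol_{d-2}\big((W_H)_\lambda\big).
\end{equation}

\begin{lemma}\label{shape}
\begin{enumerate}
\item The functions $f$ and $g$ are piecewise polynomial and vanish outside
$[0,r]$. Moreover $f$ is continuous, and $g$ is continuous outside $v(\sP_D)$.
\item For $\lambda\in\R_{\geq0}\setminus v(\sP_D)$, the value $g(\lambda)$ equals
the expression $g_{R,\m}(\lambda)$ of the Main Theorem.
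\end{enumerate}
\end{lemma}

\begin{proof}
(1) Outside the hyperplanes of $\sH$, the set $\sP_D$ is a union of bounded
components of $\R^d\setminus\bigcup_{H\in\sH}H$. These are open convex polytopes
with no horizontal facet. Since the slices of the hyperplanes have volume zero,
Lemma~\ref{slices} gives the assertions on $f$.

By Lemma~\ref{local}, the wall $W_H$ is open and closed in
$H\setminus\bigcup_{H'\neq H}H'$, so it is a union of bounded components of this
set. These are open convex polytopes in $H$ whose facets span flats $H\cap H'$.
Such a flat is horizontal only in case (c). Thus Lemma~\ref{slices}, applied
inside $H$, gives the assertions on $g$.

(2) We have $\partial\sP_D\subseteq\bigcup_{H\in\sH}H$. So $\partial\sP_D$ is the
disjoint union of the walls and of a subset of the flats $H\cap H'$, $H\neq H'$.
By (a)--(c), these flats do not contribute to $\rVol_{d-2}$ at a height
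$\lambda\notin v(\sP_D)$. The wall $W_H$ lies in $\partial C_D$ if $b_H=0$, and
is disjoint from $\partial C_D$ otherwise. Its coefficient in
$g_{R,\m}(\lambda)$ is therefore $[b_H=0]-1/2=\epsilon_H/2$.
\end{proof}

\section{Lattice points in the slices of $q\sP_D$}

\begin{thm}\label{count}
There is a constant $c>0$ such that, for all integers $q\geq1$ and $m\geq0$:
\begin{enumerate}
\item $i(\sP_D,q,m)=f(m/q)q^{d-1}+O(q^{d-2})$.
\item If $|m-q\lambda_0|>c$ for every $\lambda_0\in v(\sP_D)$, then
$$i(\sP_D,q,m)=f(m/q)q^{d-1}+g(m/q)q^{d-2}+O(q^{d-3}).$$
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) is Lemma~\ref{gauss} for the slice $(q\sP_D)_m$, whose boundary
lies in the slices of the hyperplanes $qH$.

For (2), let $\Omega=[-1/2,1/2]^{d-1}\times\{0\}$, and fix an integer $J$ such
that $|\sigma_H|\leq J$ on $\Omega$ for all $H$. For $j\in\Z$ and $t\in\Omega$
put
$$\eta_H(j,t)=[\,j+\sigma_H(t)\geq0\,]-[\,j\geq0\,].$$
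This vanishes for $|j|>J$, and
\begin{equation}\label{floor}
\sum_{|j|\leq J}\eta_H(j,t)=\lfloor\sigma_H(t)\rfloor.
\end{equation}
Fix an open ball $B\subset\R^d$ centred at the origin which contains $\Omega$
and all the vectors $je_H$ with $|j|\leq J$. Choose $c$ so that
$|\sigma_H|\leq c/2$ on $B$ for all $H$. We may assume $q>c$, since for bounded
$q$ all the terms in (2) are bounded.

Call $x\in\Lambda_m$ \emph{crowded} if $x+B$ meets $qH$ and $qH'$ for two
distinct $H,H'\in\sH$.

\begin{claim}
If $x\in\Lambda_m$ is not crowded, then for every $t\in\Omega$
\begin{equation}\label{key}
[x+t\in q\sP_D]-[x\in q\sP_D]
=\sum_{H\in\sH}\ \sum_{|j|\leq J}\epsilon_H\,\eta_H(j,t)\,[x-je_H\in qW_H].
\end{equation}
\end{claim}

\noindent\emph{Proof of the claim.} All the points occurring in \eqref{key} lie
in $x+B$, and Lemma~\ref{local} applies to $U=(x+B)/q$. If $U$ meets no wall,
both sides are zero. Otherwise $U$ meets exactly one wall $W_H$. Put
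$j_0=\sigma_H(x)-qb_H\in\Z$. By Lemma~\ref{local}~(2), the left side is
$\epsilon_H\eta_H(j_0,t)$. On the right side only the term $(H,j_0)$ can be
nonzero. If $|j_0|\leq J$, then $x-j_0e_H\in(x+B)\cap qH\subseteq qW_H$, so this
term is $\epsilon_H\eta_H(j_0,t)$. If $|j_0|>J$, both sides are zero. The claim
follows.

\vspace{5pt}

Next we bound the contribution of the crowded points. For any $x\in\Lambda_m$,
both sides of \eqref{key} are $O(1)$, and they vanish unless $|x|=O(q)$. A
crowded point satisfies
$$|\sigma_H(x)-qb_H|\leq c/2,\qquad|\sigma_{H'}(x)-qb_{H'}|\leq c/2$$
for some $H\neq H'$. In case (b), subtracting gives $q\leq c$. In case (c),
adding gives $|m-q\lambda_0|\leq c$ for some $\lambda_0\in v(\sP_D)$. Both are
excluded, so we are in case (a). Choose two of the first $d-1$ coordinates on
which $v_H$ and $v_{H'}$ are independent. Once the other $d-3$ coordinates of $x$
are given, the inequalities leave $O(1)$ choices for these two. Hence there are
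$O(q^{d-3})$ crowded points with $|x|=O(q)$.

Now sum \eqref{key} over $x\in\Lambda_m$. Translation by $je_H$ permutes
$\Lambda_m$, so \eqref{floor} gives, uniformly in $t\in\Omega$,
$$\sum_{x\in\Lambda_m}[x+t\in q\sP_D]-i(\sP_D,q,m)
=\sum_{H\in\sH}\epsilon_H\lfloor\sigma_H(t)\rfloor\,i(W_H,q,m)+O(q^{d-3}).$$
Integrate this over $t\in\Omega$. The cubes $x+\Omega$ tile $\{z=m\}$, so the
first sum integrates to $\Vol_{d-1}((q\sP_D)_m)=f(m/q)q^{d-1}$. Since
$\Omega=-\Omega$ and $\lfloor s\rfloor+\lfloor-s\rfloor=-1$ for $s\notin\Z$, the
function $\lfloor\sigma_H(t)\rfloor$ integrates to $-1/2$. Therefore
\begin{equation}\label{pick}
i(\sP_D,q,m)=f(m/q)q^{d-1}+\frac12\sum_{H\in\sH}\epsilon_H\,i(W_H,q,m)+O(q^{d-3}).
\end{equation}

Finally, the $(d-2)$-dimensional flat $(qH)_m$ contains the lattice point
$(0,m)+(qb_H-a_Hm)e_H$. So its lattice points form a translate of the fixed
lattice $\Lambda_0\cap\{\sigma_H=0\}$. Inside this flat, the boundary of
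$(qW_H)_m$ lies in the hyperplanes cut out by the other $qH'$. By
Lemma~\ref{gauss},
$$i(W_H,q,m)=\rVol_{d-2}\big((W_H)_{m/q}\big)q^{d-2}+O(q^{d-3}).$$
Substituting this in \eqref{pick} proves (2).
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{length}, and because $d\geq3$, Theorem~\ref{count} remains true for
$q=p^n$ with $\ell(R/\m^{[q]})_m$ in place of $i(\sP_D,q,m)$. Its first part and
the continuity of $f$ show that $f_{R,\m}=f$, and then that the $g_n$ are
uniformly bounded. They vanish for $\lambda\geq r$. By Lemma~\ref{shape}, the
function $g_{R,\m}$ agrees with $g$ and is continuous outside $v(\sP_D)$.

(1) Suppose that $\lambda\geq0$ is at distance greater than $(c+1)/q$ from every
point of $v(\sP_D)$, and put $m=\lfloor\lambda q\rfloor$. Then
Theorem~\ref{count}~(2) gives $g_n(\lambda)=g(m/q)+O(1/q)$. On the interval
$[m/q,\lambda]$, which avoids $v(\sP_D)$, the function $g$ is continuous and its
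piecewise derivative is $O(1)$. Hence
\begin{equation}\label{rate}
g_n(\lambda)=g(\lambda)+O(1/q).
\end{equation}
For large $q$ this applies to every point of a given compact subset of
$\R_{\geq0}\setminus v(\sP_D)$, which proves (1).

(2) The values of $\lambda$ excluded from \eqref{rate} form a set of measure
$O(1/q)$, on which $g_n-g$ is $O(1)$. Integrating over $[0,r]$ gives (2).

(3) Since $f(0)=f(r)=0$, we have
$$\int_0^\infty\tilde f_n\,d\lambda=\frac1q\sum_{m=0}^{rq-1}f\Big(\frac mq\Big)
=\sum_{m=0}^{rq-1}\frac{f(m/q)+f((m+1)/q)}{2q}.$$
This is the trapezoidal rule for $\int_0^rf\,d\lambda$. Its error is $O(q^{-3})$
on each interval $[m/q,(m+1)/q]$ on which $f$ is a polynomial. There are $O(1)$
other intervals, and on each of them the error is $O(q^{-2})$ because $f$ is
Lipschitz. The total error is $O(q^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{beta}]
Integrating the definition of $g_n$ and using (2) and (3), we get
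\begin{align*}
\ell(R/\m^{[q]})&=q^d\int_0^\infty\tilde f_n\,d\lambda+q^{d-1}\int_0^\infty g_n\,d\lambda\\
&=q^d\int_0^\infty f\,d\lambda+q^{d-1}\int_0^\infty g\,d\lambda+O(q^{d-2}).
\end{align*}
The lattice $\Z^d\cap\{\sigma_H=0\}$ contains the point $(0,1)-a_He_H$ of height
one. So Fubini's theorem gives
$\int\rVol_{d-2}((W_H)_\lambda)\,d\lambda=\rVol_{d-1}(W_H)$, and hence
$\int g\,d\lambda=\frac12\sum_H\epsilon_H\rVol_{d-1}(W_H)$. This is the stated
formula, by the description of $\partial\sP_D$ in the proof of
Lemma~\ref{shape}~(2).
\end{proof}

\section{A remark and an example}

\begin{rmk}
The finite set used in \cite{MT2} consists of the heights of the vertices in a
decomposition of $\overline{\sP}_D$. The set in Notations~\ref{n2} is in general
a different one, and is read off from the pairs of parallel facets of $P_D$. If
$P_D$ has no such pair, our set is empty. In that case $g_{R,\m}$ is continuous
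everywhere, and \eqref{rate} holds uniformly on all of $\R_{\geq0}$.
\end{rmk}

\begin{ex}
Let $X=\mathbb P^1\times\mathbb P^1$ with the Segre embedding. Then $P_D$ is the
unit square and $v(\sP_D)=\{0,1,2\}$. For $0<\lambda<1$, the slice
$(\sP_D)_\lambda$ is a square of side $\lambda$. For $1<\lambda<2$, it is this
square with four corner squares of side $\lambda-1$ removed, and the walls of
sign $1$ and $-1$ have total lengths $4(2-\lambda)$ and $8(\lambda-1)$. Hence
$$g_{R,\m}(\lambda)=\begin{cases}2\lambda&\text{if }0<\lambda<1,\\
8-6\lambda&\text{if }1<\lambda<2,\\0&\text{if }\lambda>2,\end{cases}$$
and $\beta(R,\m)=0$. For $q\leq m<2q$, a direct count gives
$$\ell(R/\m^{[q]})_m=(m+1)^2-4(m-q+1)^2=f(m/q)q^2+(8-6m/q)q-3.$$
So the error term in Theorem~\ref{count}~(2) cannot be improved. The jump of
$g_{R,\m}$ at $\lambda=2$, where parallel walls meet, shows that an exceptional
set is needed.
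\end{ex}

\section{Appendix}

\begin{defn}\label{rv}
Let $E\subseteq\R^d$ be a translate of a $k$-dimensional rational linear subspace
$E_0$. The \emph{relative volume} $\rVol_k$ on $E$ is the Lebesgue measure for
which a fundamental domain of $E_0\cap\Z^d$ has volume one. It extends additively
to finite unions of such flats, and sets of smaller dimension have volume zero.
\end{defn}

\begin{lemma}\label{gauss}
Let $k\geq1$, and let $A\subset\R^k$ be a set of diameter at most $N$ whose
boundary lies in a union of $h$ hyperplanes. Then
$$|\#(A\cap\Z^k)-\Vol_k(A)|\leq h(k+1)(N+2)^{k-1}.$$
\end{lemma}

\begin{proof}
Consider the closed unit cubes centred at the lattice points. A cube which misses
$\partial A$ contributes equally to the two terms, and any other cube contributes
at most $1$ to their difference. Given one of the hyperplanes, choose a
coordinate whose coefficient in its equation is largest in absolute value. The
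hyperplane meets at most $k+1$ cubes of each column in that coordinate direction,
and at most $(N+2)^{k-1}$ such columns meet $\overline A$.
\end{proof}

The decomposition of slices in the next proof is also used in \cite{MT2}.

\begin{lemma}\label{slices}
Let $k\geq1$, and let $Q\subset\R^k\times\R$ be a convex polytope of dimension
$k+1$, with interior $Q^\circ$. Then $\lambda\mapsto\Vol_k((Q^\circ)_\lambda)$ is
piecewise polynomial. It is continuous at $\lambda$ unless $Q$ has a facet in
$\{z=\lambda\}$.
\end{lemma}

\begin{proof}
Let $a<b$ be consecutive heights of vertices of $Q$. Then $Q\cap\{a\leq z\leq b\}$
is the convex hull of $Q_a$ and $Q_b$, so
$$Q_{(1-s)a+sb}=(1-s)Q_a+sQ_b\qquad\text{for }0\leq s\leq1.$$
By Minkowski's theorem, the volume of a nonnegative linear combination of
nonempty compact convex sets is a polynomial in the coefficients
\cite[\S5.1]{Sc}. Hence $\Vol_k(Q_\lambda)$ is continuous and piecewise
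polynomial on the closed interval $z(Q)$. It vanishes at an endpoint unless $Q$
has a facet at that height. In the interior of the interval it equals
$\Vol_k((Q^\circ)_\lambda)$, and for all other $\lambda$ the slice
$(Q^\circ)_\lambda$ is empty.
\end{proof}

\begin{thebibliography}{HMM}

\bibitem[BR]{BR} M. Beck, S. Robins, \emph{Computing the continuous discretely},
Springer (2007).

\bibitem[B]{B} W. Bruns, \emph{Conic divisor classes over a normal monoid
algebra}, Contemp. Math. 390 (2005).

\bibitem[CK]{CK} C.-Y. J. Chan, K. Kurano, \emph{Hilbert-Kunz functions over rings
regular in codimension one}, Comm. Algebra 44 (2016), 141--163.

\bibitem[Et]{Et} K. Eto, \emph{Multiplicity and Hilbert-Kunz multiplicity of
monoid rings}, Tokyo J. Math. 25 (2002), 241--245.

\bibitem[FH]{FH} A. Freyer, G. C. Hofst\"atter, \emph{Counting lattice points in
translations: uniqueness and existence results}, arXiv:2610.26523.

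\bibitem[F]{F} W. Fulton, \emph{Introduction to toric varieties}, Annals of
Mathematics Studies 131, Princeton University Press (1993).

\bibitem[HL]{HL} M. Henk, E. Linke, \emph{Note on the coefficients of rational
Ehrhart quasi-polynomials of Minkowski-sums}, Online J. Anal. Comb. 10 (2015).

\bibitem[HMY]{HMY} A. Higashitani, S. Murai, M. Yoshinaga, \emph{Ehrhart
quasi-polynomials and parallel translations}, arXiv:2307.08151.

\bibitem[HMM]{HMM} C. Huneke, M. A. McDermott, P. Monsky, \emph{Hilbert-Kunz
functions for normal rings}, Math. Res. Lett. 11 (2004), 539--546.

\bibitem[Mon]{Mon} M. Mondal, \emph{$\beta$-density function on the class group of
projective toric varieties}, arXiv:2002.01677.

\bibitem[MT1]{MT1} M. Mondal, V. Trivedi, \emph{Hilbert-Kunz density function and
asymptotic Hilbert-Kunz multiplicity for projective toric varieties},
arXiv:1707.05959.

\bibitem[MT2]{MT2} M. Mondal, V. Trivedi, \emph{Density function for the second
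coefficient of the Hilbert-Kunz function on projective toric varieties},
J. Algebraic Combin. 51 (2020), 317--351; preprint arXiv:1801.06977.

\bibitem[Mo]{Mo} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. 263
(1983), 43--49.

\bibitem[Ri]{Ri} M. H. Ring, \emph{Special cases and a dual view on the local
formulas for Ehrhart coefficients from lattice tiles}, arXiv:1812.06654.

\bibitem[RS]{RS} M. H. Ring, A. Sch\"urmann, \emph{Local formulas for Ehrhart
coefficients from lattice tiles}, arXiv:1709.10390.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory},
2nd expanded edition, Cambridge University Press (2013).

\bibitem[T]{T} V. Trivedi, \emph{Hilbert-Kunz density function and Hilbert-Kunz
multiplicity}, Trans. Amer. Math. Soc. 370 (2018), 8403--8428.

\end{thebibliography}
\end{document}
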